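\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\vrv}{vrv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\rcsn}{\overline{csn}}
\DeclareMathOperator{\tbk}{tbk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\jcb}{Jcb}
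\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\K}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\gsk}{\mathbf{K}_+}
\newcommand{\isp}{\mathrm{I_{sp}}}
\newcommand{\alg}{\mathrm{ac}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\CT}{\mathfrak{C}^{\mathbb{T}}}
\newcommand{\CTT}{\mathfrak{C}^{\widetilde{\mathbb{T}}}}

\begin{document}

\title[Integration with sections by cell decomposition]{Integration in valued fields with sections by cell decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin extended the Hrushovski--Kazhdan isomorphism of Grothendieck semirings to algebraically closed valued fields with a section or a cross-section and extra structure on $\RV$. We give a short proof of his theorem, with and without volume forms. It rests on one geometric statement: any two cell decompositions of a definable set are joined by a sequence of elementary moves of two kinds. Only quantifier elimination for the pure valued field and textbook valuation theory are taken from the literature.
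\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hrushovski and Kazhdan \cite{HK} identified the Grothendieck semiring of definable sets in an algebraically closed valued field of residue characteristic $0$ with a quotient of the Grothendieck semiring of the sort $\RV$. Yin reworked their construction in \cite{Y10,Y11}. In \cite{Y13} he carried it over to fields with a section or a cross-section and extra structure on $\RV$. His main theorem \cite[Theorem~5.17]{Y13} says that the lifting map $\LL$ induces isomorphisms
\[
\gsk\RV[\le k,\cdot]/\isp\cong\gsk\VF[k,\cdot],\qquad \gsk\mu\RV[k]/\mu\isp\cong\gsk\mu\VF[k],
\]
where two objects are congruent when they have isomorphic blowups. This paper gives a self-contained proof of that theorem (Theorem~\ref{main}).

The difficulty is the kernel of $\LL$. In \cite{Y13} a definable set is cut into a family of sets definable in the pure valued field, and the theory of \cite{Y10,Y11} is applied to the members. One then needs a contraction theorem for terms, a simultaneous contraction of both sides of a bijection in one variable, a factorization of bijections into relatively unary ones, and a comparison of standard contractions. The argument is afterwards adapted to volume forms. The recent treatment of Hensel minimal fields by Stout and Vermeulen \cite{SV} also proceeds by a Fubini theorem and a reduction to unary maps, with a second pass for measures. It does not cover the present structures: the image of a cross-section is an infinite definable set with empty interior, which Hensel minimality forbids.

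We keep the customary three steps, but carry them out with cell decompositions alone.
\begin{itemize}
\item \emph{Step 1.} A cell decomposition $\pi$ of a set $A$ gives an $\RV$-object $[\pi]$ whose lift is isomorphic to $A$.
\item \emph{Step 2.} The map $\LL$ respects isomorphisms and blowups.
\item \emph{Step 3.} Any two cell decompositions of $A$, in any two orders of the variables, are joined by moves that either subdivide cells around a new center or leave the cells unchanged. These moves act on $[\pi]$ as blowups and isomorphisms. Applying this to the graph of a bijection determines the kernel of $\LL$.
\end{itemize}

Two observations make this short. First, the type of an element $x$ over $\RV$ is determined by the values $\rv(x-c)$, where each center $c$ is definable from values found earlier (Lemma~\ref{chain}). The proof is a single averaging argument and is unaffected by the section. One sequence of centers therefore refines any two given decompositions of a line, and it does so by blowups of each. Second, Step 3 is a statement about partitions of one fixed set (Theorem~\ref{connect}). No bijection has to be contracted or factored, and the same statement serves with and without volume forms.

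Several ingredients are not new. Our cells are those of Denef and Pas \cite{Pas}, and our sequences of centers are Yin's special bijections in one variable. The two cases that arise in exchanging variables are those of the bicells of \cite{CL} and the $2$-cells of \cite{Y11}. Reading a graph in two orders is the device used for the o-minimal Euler characteristic in \cite[Chapter~4]{vdD}. Averaging, and the lifting of algebraic residues in Step 2, follow \cite{HK}. Lemma~\ref{qe} is a form of the quantifier elimination in \cite{Y13}. The Jacobian property is well known for pure valued fields \cite{CLip,CHR}. We prove the versions that we need, and use no result of \cite{HK,Y10,Y11,Y13,SV}.

Section~\ref{s:pre} contains the theory in one variable. Section~\ref{s:RV} recalls the $\RV$-categories and blowups. Steps 1 and 2 are in Section~\ref{s:VF}, and Step 3 and the main theorem are in Section~\ref{s:ker}.

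\section{Preliminaries and structural properties in one variable}\label{s:pre}

Let $\CT$ be a sufficiently saturated and homogeneous algebraically closed valued field of residue characteristic $0$, with sorts $\VF$ and $\RV=\VF^\times/(1+\MM)\cup\{\infty\}$. We write $\OO$, $\MM$, $\K$, $\Gamma$ for the valuation ring, its maximal ideal, the residue field and the value group. The valuation is $v$, it induces $\vrv$ on $\RV$, and $\RV^{>1}=\rv(\MM)$. The structure carries
\begin{itemize}
\item a section $\sn:\RV\to\VF$ of $\rv$ that is multiplicative, and additive on $\K$;
\item a homomorphic section $\rcsn:\Gamma\to\RV^\times$ of $\vrv$;
\item arbitrary further relations and functions on $\RV$.
\end{itemize}
Put $\csn=\sn\circ\rcsn$. The \emph{twistback} of $t\in\RV^\times$ is $\bar t=\tbk t=t/\rcsn(\vrv t)\in\K$, and $\tbk\infty=0$. A small definably closed substructure $S$ of $\CT$ is named by constants. Its residue field is $\kappa_0$, so $\sn(\kappa_0)\subseteq\VF(S)$. Let $\CTT$ be the reduct in which $\sn$ is replaced by $\csn$. We treat two settings together:
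\[
\text{\emph{coarse}: work in $\CT$ and put $\sigma=\sn$;}\qquad\text{\emph{fine}: work in $\CTT$ and put $\sigma=\csn\circ\vrv$.}
\]

For a tuple $\xi$ from $\RV$ let $\kappa(\xi)=\kappa_0(\bar\xi)^{\alg}$, where $\alg$ denotes field-theoretic algebraic closure. Let $\dim\xi$ be its transcendence degree over $\kappa_0$, and let $\cl(\xi)=\{t\in\RV:\bar t\in\kappa(\xi)\}$. In \cite{Y13} the fine categories are defined under Hypothesis~3.15 of that paper. It requires, among other things, that a definable subset of $\RV^n$ have finitely many twistbacks of its $\vrv$-fibers, each constructible over $\kappa_0$. We use only the following immediate consequence, and only in the fine setting.

\begin{hyp}\label{hyp}
In the sort $\RV$ with all its structure, $\acl(\xi\cup\rcsn(\Gamma))=\cl(\xi)$ for every tuple $\xi$.
\end{hyp}

An \emph{open ball} of radius $r\in\Gamma$ is a set $\{x:v(x-a)>r\}$. Thus $c+\rv^{-1}(t)$ is an open ball of radius $\vrv t$, or the point $c$ if $t=\infty$. The function $\rv(x-c)$ is constant on an open ball exactly when $c$ lies outside it. Since the residue characteristic is $0$, balls are closed under taking means. Hence:
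\begin{equation}\label{mean}
\text{if a finite set $C\subseteq\VF$ has mean $m$ and $\rv(c-m)=t$ for all $c\in C$, then $t=\infty$.}
\end{equation}

\begin{fact}\label{fact}
\textup{(1)} Algebraically closed nontrivially valued fields eliminate quantifiers in the language of valued fields \cite{Rob}.

\textup{(2)} In a henselian field of residue characteristic $0$, each formula of the pure two-sorted language is equivalent to one of the form $\psi(\rv P_1(x),\dots,\rv P_r(x),\xi)$, with $P_i\in\mathbb Z[x]$ and $\psi$ a formula of the sort $\RV$ \textup{(\cite{Bas}, \cite[Proposition~4.3]{Fle})}.
\end{fact}

\begin{lem}\label{qe}
Let $E\supseteq\VF(S)$ be a small subfield with $\sigma(\rv E)\subseteq E$, and $\varphi:E\to\VF$ a field embedding over $\VF(S)$. Let $\psi$ be a small partial map on $\RV$ that is elementary for the full structure of that sort. If $\rv\circ\varphi=\psi\circ\rv$ on $E$ and $\varphi\circ\sigma=\sigma\circ\psi$ on $\rv E$, then $\varphi\cup\psi$ is elementary.
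\end{lem}

\begin{proof}
The conditions are symmetric. By back-and-forth, it suffices to extend $(\varphi,\psi)$ to a pair of the same kind on any small model $M$ containing their domains. Extend $\psi$ to $R=\RV(M)$ by saturation.

An element of $E[\sigma(R)]$ is a sum $\sum e_i\sigma(\xi_i)$ with $e_i\in E$. Since $\sigma$ is multiplicative, maps $\rv E$ into $E$, and in the coarse setting is additive on $\K$, the sum can be rewritten as $\sum_{j,l}e_{jl}\,\sigma(\lambda_{jl}\xi_j)$. Here the $\vrv\xi_j$ lie in distinct cosets of $v(E^\times)$, and for each $j$ the $\lambda_{jl}\in\K$ are linearly independent over $\res E$. (In the fine setting there is just one, namely $1$.) The terms of least value have the same $j$, and their leading terms cannot cancel. So the sum vanishes only if all $e_{jl}$ do, and its image under $\rv$ is computed inside $\RV$ from the $\rv e_{jl}$, $\lambda_{jl}$ and $\xi_j$.

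The same rewriting applies to $\sum\varphi(e_i)\sigma(\psi\xi_i)$. Hence $\sigma(\xi)\mapsto\sigma(\psi\xi)$ extends $\varphi$ to $E(\sigma(R))$, compatibly with $\psi$. By Fact~\ref{fact}(2) and saturation it extends further to $\VF(M)$. The result commutes with $\sigma$ because $\sigma(R)$ was already in the domain.
\end{proof}

For a small set $p$ of parameters, let $\gen p$ be the algebraic closure of the field generated by $\VF(S)$, $\sigma(\RV)$ and $p\cap\VF$. In the fine setting, the computation just made, with $E=\VF(S)$, shows that $\res\gen\emptyset=\kappa_0^{\alg}$.

\begin{lem}\label{acl}
We have $\acl(p\cup\RV)\cap\VF=\gen p$. In the fine setting, $\acl(a\cup\rv\gen a)\cap\RV=\rv\gen a$ for every tuple $a$ from $\VF$.
\end{lem}

\begin{proof}
Let $b\notin\gen p$, let $M$ be any small model containing $p$ and $b$, and put $E=\gen p\cap M$. If $v(b'-b)>\Gamma(M)$, then $\rv P(b')=\rv P(b)$ for all $P\in E[X]$. By Lemma~\ref{qe}, all these $b'$ have the type of $b$ over $p\cup\RV(M)$. So $b\notin\acl(p\cup\RV)$. The other inclusion is clear.

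An element $t\in\acl(a\cup\rv\gen a)\cap\RV$ is algebraic over a small field $E$ with $\VF(S)\subseteq E\subseteq\gen a$ and $\sigma(\rv E)\subseteq E$. By Lemma~\ref{qe} with $\varphi$ the identity, $t$ is algebraic over $\rv E$ within the sort $\RV$. Hypothesis~\ref{hyp} gives $t\in\rv\gen a$.
\end{proof}

\begin{defn}
A \emph{chain} over $p$ is a map $\chi=(\chi_1,\dots,\chi_r):\VF\to\RV^r$, $r\ge1$, of the form
\[
\chi_i(x)=\rv\bigl(x-c_i(\chi_1(x),\dots,\chi_{i-1}(x))\bigr),
\]
where the \emph{centers} $c_i:\RV^{i-1}\to\VF$ are $p$-definable functions. We write $\beta_p(a)$ for the set of $x$ such that $\chi(x)=\chi(a)$ for all chains $\chi$ over $p$.
\end{defn}

Chains can be concatenated. The fiber of $\chi$ over $t$ is an intersection of the sets $c_i(t_{<i})+\rv^{-1}(t_i)$, so it equals the one with $\vrv t_i$ largest.

\begin{lem}\label{chain}
All points of $\beta_p(a)$ have the same type over $p\cup\RV$. Consequently every $p$-definable function $h:\VF\to\RV^l$ is constant on the fibers of some chain over $p$. If $h$ is definable uniformly in a tuple $p$, so is the chain.
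\end{lem}

\begin{proof}
Let $R$ be the set of all values $\chi_i(a)$, let $E=\dcl(p\cup R)\cap\VF$, and let $a'\in\beta_p(a)$, $a'\ne a$. Any $c\in E$ is the value at $a$ of a center that can be appended to some chain. So $\rv(a'-c)=\rv(a-c)\in R$.

The equality also holds for $c\in E^{\alg}$. Indeed, let $m\in E$ be the mean of the conjugates of $c$ over $p\cup R$, and let $t=\rv(a-m)=\rv(a'-m)\in R$. Then $t\neq\infty$, as $a\ne a'$. If $\rv(c-m)=t$, the same holds for every conjugate of $c$, contrary to \eqref{mean}. So $c$ lies outside the open ball $m+\rv^{-1}(t)$, which contains $a$ and $a'$.

By factoring, $\rv P$ is constant on $\beta_p(a)$ for each $P\in E[X]$. In particular $\rv P(a)$ is fixed by all automorphisms over $p\cup R$, whence $\sigma(\rv P(a))\in E$. So Lemma~\ref{qe} applies to the embedding $a\mapsto a'$ of $E(a)$ over $E$, with $\psi$ the identity on any small subset of $\RV$. This proves the first assertion.

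The conditions ``$\chi(x)=\chi(x')$ for all chains $\chi$'' and ``$h(x)\neq h(x')$'' are therefore inconsistent, even with $p$ treated as a variable. By compactness finitely many chains suffice, and we concatenate them.
\end{proof}

\begin{cor}\label{balls}
\textup{(1)} If $a\notin\gen p$, then $\beta_p(a)$ contains an open ball around $a$ and is disjoint from $\gen p$.

\textup{(2)} No open ball is contained in $\gen p$.

\textup{(3)} Every $p$-definable open ball $B$ has the form $c+\rv^{-1}(t)$ with $c$ and $t$ $p$-definable.
\end{cor}

\begin{proof}
(1) Centers take values in $\gen p$, so all fibers through $a$ are open balls. Now use saturation and Lemmas~\ref{acl} and~\ref{chain}.

(2) Any chain is constant on some open subball of a given open ball: shrink the ball so as to avoid the centers one at a time. By compactness the ball has a point $a$ through which all fibers are open balls. Then $\beta_p(a)$ is infinite, so $a\notin\gen p$.

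(3) Take a chain $\chi$ over $p$ such that $B$ is a union of fibers. If $\chi$ is constant on $B$, then $B$ is a fiber and we are done. Otherwise the first $\chi_i$ that is not constant on $B$ provides a $p$-definable point $c\in B$. Then $B=(c-e)+\rv^{-1}(\rv e)$ with $e=\csn(\rad B)$.
\end{proof}

\begin{lem}\label{gauss}
Let $E\subseteq\VF$ be algebraically closed, and let $y_1,\dots,y_d\in\OO$ have residues algebraically independent over $\res E$. On $L=E(y)^{\alg}$, the derivation $\partial/\partial y_i$ preserves the valuation ring and induces $\partial/\partial(\res y_i)$ on the residue field.
\end{lem}

\begin{proof}
This is clear on $E(y)$, which carries the Gauss valuation. The strict henselization of $E(y)$ has divisible value group and algebraically closed residue field of characteristic $0$, so it equals $L$. Thus $\OO_L$ is a filtered colimit of \'etale $\OO_{E(y)}$-algebras, and the derivation extends to it. The maximal ideal is generated by elements of $E$, so it is preserved. The induced derivation extends $\partial/\partial(\res y_i)$ along an algebraic extension, and so equals it.
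\end{proof}

If $g:\VF\to\VF$ is $p$-definable and $a\notin\gen p$, then $g(a)\in\gen{p,a}$. We write $g'(a)$ for its derivative with respect to $a$ over the field $\gen p$.

\begin{prop}[Jacobian property]\label{jac}
Let $g:\VF\to\VF$ be $p$-definable. There is a chain over $p$, uniform in $p$, such that on each fiber $B$ that is an open ball, for some $\lambda\in\RV$,
\begin{equation}\label{lin}
\rv(g(x)-g(x'))=\lambda\rv(x-x')\qquad(x,x'\in B).
\end{equation}
Moreover $\lambda=\rv g'(a)$ for $a\in B\smallsetminus\gen p$. If $\lambda\ne\infty$, then $g(B)$ is an open ball of radius $\vrv\lambda+\rad B$.
\end{prop}

\begin{proof}
Let $a\notin\gen p$, $\beta=\beta_p(a)$ and $\lambda=\rv g'(a)$. We prove \eqref{lin} for distinct $x,x'\in\beta$. Compactness then yields the chain, as in Lemma~\ref{chain}.

Choose a small algebraically closed $E\subseteq\gen p$ with $g(a)\in E(a)^{\alg}$. Chains over $p\cup E$ have their centers outside $\beta$, so they are constant on $\beta$. Hence all points of $\beta$ have the same type over $p\cup E\cup\RV$. If $\lambda=\infty$, then $g(a)\in E$ and $g$ is constant on $\beta$. Assume $\lambda\neq\infty$. Put $R=\rv(E(a)^{\alg})$. By \eqref{mean}, $g(a)$ has no other conjugate over $E\cup R\cup\{a\}$ in the pure valued field. So $g$ agrees on $\beta$ with a function definable over $E\cup R$ in the pure valued field.

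Let $D\subseteq\beta$ be the smallest closed ball containing $x$ and $x'$. Choose $\ell$ with $\rv\ell=\lambda$, and for $w,w'\in D$ set
\[
h(w)=\frac{g(w)-\ell w}{\ell\,(x'-x)},\qquad w\approx w'\iff h(w)-h(w')\in\MM.
\]
This equivalence relation depends only on $g$, $D$ and $\lambda$. We must show that $x\approx x'$.

Let $E'=E(a,x,x',\ell)^{\alg}$. Call $w\in D$ a \emph{Gauss point} if $y=(w-x)/(x'-x)$ has residue outside $\res E'$. For such $w$ and $h=h(w)$ we have $dh/dy=g'(w)/\ell-1\in\MM$. We claim that $h\in E'+\MM$. If $h\notin E'$, then $E'(h)^{\alg}=E'(y)^{\alg}$, so $E'(h)$ has the same value group as $E'$ and a larger residue field. Factoring polynomials in $h$, we find $e,e'\in E'$ such that $(h-e)/e'$ is a unit with residue outside $\res E'$. By Lemma~\ref{gauss} its derivative is a unit, so $v(h-e)=v(e')=v(dh/dy)>0$, as claimed. By Fact~\ref{fact}(1), all Gauss points have the same type over $E'$ in the pure valued field. Hence they are all $\approx$-equivalent.

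Now let $z\in D$ be arbitrary and let $w_0$ be a Gauss point. Some automorphism $\tau$ fixes $p$, $\lambda$ and $\rv(x-x')$ and sends $w_0$ to $z$. It preserves $D$ and $\approx$, and permutes the maximal open subballs of $D$. Only a small number of these subballs contain points that are not Gauss. So there is a Gauss point $w$ such that $\tau w$ is also a Gauss point. Then $z=\tau w_0\approx\tau w$. Thus $D$ is a single class, which proves \eqref{lin}.

Finally let $\lambda\ne\infty$. By \eqref{lin}, $g(B)$ lies in an open ball of radius $\vrv\lambda+\rad B$. Suppose that it misses a point $b$ of that ball. For $x\in B$ put
\[
N(x)=\{x'\in B:v(g(x')-b)>v(g(x)-b)\}=x+\rv^{-1}\bigl(\rv(b-g(x))/\lambda\bigr).
\]
This open ball omits $x$ and contains $N(x')$ for all $x'\in N(x)$. Any chain is constant on some $N(x)$: whenever the next center $c$ lies in the current ball, pass to $N(c)$. But $v(g-b)$ is constant on no $N(x)$. This contradicts Lemma~\ref{chain} for $\rv(g-b)$.
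\end{proof}

\begin{rem}\label{analytic}
By \eqref{lin}, $g$ is continuous near any $a\notin\gen p$, and there it satisfies the minimal equation of $g(a)$ over $\gen p$. So $g'(a)$ is also the limit of the difference quotients of $g$ at $a$.
\end{rem}

\section{The Grothendieck semirings of $\RV$ and blowups}\label{s:RV}

We recall \cite[Definitions~3.16, 3.18, 5.1 and~5.12]{Y13}. A volume form with values in $\K^\times\times\Gamma$ is regarded as a function to $\RV^\times$, by means of $(\tbk,\vrv)$. The $\RV$-dimension of a set is the largest Zariski dimension of the twistbacks of its $\vrv$-fibers.

\begin{defn}[$\RV$-categories]
In the coarse setting, an object of $\RV[k,\cdot]$ is a definable set $U\subseteq\RV^m$ with a definable map $f:U\to(\RV^\times)^k$. Morphisms are definable bijections. We put $\RV[\le k,\cdot]=\coprod_{i\le k}\RV[i,\cdot]$ and $\RV[*,\cdot]=\coprod_i\RV[i,\cdot]$.

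In the fine setting, an object of $\mu\RV[k]$ is such a pair $(U,f)$ with a definable $\omega:U\to\RV^\times$, where the fibers of $f$ have $\RV$-dimension $0$. By Hypothesis~\ref{hyp}, this means that $\kappa(u)=\kappa(f(u))$ for all $u$. Set
\[
\vol(u)=\vrv\omega(u)+\sum_i\vrv f_i(u),\qquad \eta(u)=\bar\omega(u)\,d\bar f_1(u)\wedge\dots\wedge d\bar f_k(u)\in\Omega^k_{\kappa(u)/\kappa_0}.
\]
A morphism is a definable bijection $F$ that preserves $\vol$ at all points and $\eta$ at all points of dimension $k$. (Note that $\kappa(F(u))=\kappa(u)$.) We put $\mu\RV[*]=\coprod_k\mu\RV[k]$.
\end{defn}

These two conditions are the conditions on the $\Gamma$-Jacobian and the $\K$-Jacobian in \cite{Y13}. By compactness, asking for the second at all points of dimension $k$ is the same as asking for it outside a definable set of smaller dimension.

\begin{defn}[Blowups]
Let $C\subseteq U$ be definable and $1\le j\le k$. The \emph{blowup} with \emph{locus} $C$ replaces $C$ by $C\times\RV^{>1}$, and replaces $f_j(u)$ by $sf_j(u)$ at the point $(u,s)$. In the coarse setting, the part $s=\infty$ loses its $j$th coordinate and drops to degree $k-1$. In the fine setting, one requires $f_j\in\cl(f_i:i\ne j)$ on $C$, discards the part $s=\infty$, and sets $\omega(u,s)=\omega(u)$. In both settings $C$ may first be replaced by an isomorphic object.

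Two objects are related by $\isp$ (in the fine setting, $\mu\isp$) if they have isomorphic iterated blowups. In either setting we write $\bU\equiv\bV$ for this.
\end{defn}

\begin{lem}\label{CR}
Up to isomorphism, a blowup depends only on its locus. The relation $\equiv$ is the equivalence relation generated by isomorphisms and blowups.
\end{lem}

\begin{proof}
The first assertion is trivial in the coarse setting. In the fine setting, let $F:C\to C'$ be an isomorphism of loci, with chosen indices $j$ and $j'$. A point $(u,s)$ has dimension $k$ exactly when $\dim u=k-1$ and $\bar s\notin\kappa(u)$. At such a point,
\[
\eta(u,s)=\alpha(u)\wedge d\bar s,\qquad\alpha(u)=\pm\,\bar\omega\bar f_j\bigwedge_{i\ne j}d\bar f_i,
\]
and $\alpha(u)$ generates the line $\Omega^{k-1}_{\kappa(u)/\kappa_0}$. Define $\alpha'$ likewise on $C'$. The ratio $\alpha(u)/\alpha'(F(u))$ is computed by implicit differentiation, so by compactness it extends to a definable function $\nu:C\to\K^\times$. The map $(u,s)\mapsto(F(u),\nu(u)s)$ preserves $\vol$. It preserves $\eta$ because $\alpha'\wedge d\nu=0$.

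Now consider the blowups of one object along $C$ and along $C'$. Blowing up the first along $C'\smallsetminus C$ and the second along $C\smallsetminus C'$ gives isomorphic objects. By induction, any two iterated blowups of one object have isomorphic iterated blowups. So $\equiv$ is transitive.
\end{proof}

\section{The Grothendieck semirings of $\VF$ and cell decompositions}\label{s:VF}

Let $A\subseteq\VF^n\times\RV^m$ be definable. We write its points as $(x,\xi)$.

\begin{defn}
Fix an order of the $\VF$-variables, and let $x_{<i}$ denote those preceding $x_i$. A \emph{cell decomposition} of $A$ in this order is a definable surjection $\pi:A\to U\subseteq\RV^l$ through which $\xi$ factors, together with definable functions $c_i$, $t_i$, such that each fiber, or \emph{cell}, is
\[
\pi^{-1}(u)=\{x:\rv(x_i-c_i(u,x_{<i}))=t_i(u)\text{ for all }i\}\times\{\xi(u)\}.
\]
We put $J=J(u)=\{i:t_i(u)\neq\infty\}$, listed in increasing order of indices.

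Write $x=(z,y)$, where $y$ is a single variable. A \emph{slicing} of $A$ in $y$ is a definable map $\theta:A\to\RV^l$ through which $\xi$ factors, such that the nonempty fibers of $(z,\theta)$ have the form $\{y:\rv(y-c(u,z))=t(u)\}$, where $u$ is the value of $\theta$ and $c$, $t$ are given definable functions. The image of $(z,\theta)$ is denoted by $A^\theta\subseteq\VF^{n-1}\times\RV^l$.
\end{defn}

A cell decomposition $\rho$ of $A^\theta$ composes with $\theta$ to give a cell decomposition $\rho*\theta$ of $A$ with last variable $y$. Conversely, any cell decomposition $\pi$ with last variable $y$ is itself a slicing, and has the form $\rho*\pi$.

\begin{lem}\label{exist}
The set $A$ has a cell decomposition in every order, and it can be chosen so that a given definable map $h:A\to\RV^l$ factors through it.
\end{lem}

\begin{proof}
Adjoin $h$ to the coordinates $\xi$. Apply Lemma~\ref{chain} to the characteristic function of $A$, with parameters $(z,\xi)$. If $\chi$ is the resulting chain, then $\theta=(\xi,\chi)$ is a slicing. Decompose $A^\theta$ by induction on $n$.
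\end{proof}

Let $\td a$ be the transcendence degree of $\gen a$ over $\gen\emptyset$. A point $a$ of a cell satisfies $\gen a=\gen{a_J}$. By Corollary~\ref{balls}(2), the cell has points with $\td a=|J|$, which we call \emph{generic}. The map
\begin{equation}\label{straight}
(x,\xi)\longmapsto\bigl((x_j-c_j)_{j\in J},\ \pi(x,\xi)\bigr)
\end{equation}
is injective and sends the cell onto $\rv^{-1}(t_J)\times\{u\}$.

The \emph{$\VF$-dimension} of $A$ is the least $k$ such that there is a definable finite-to-one map from $A$ to some $\VF^k\times\RV^l$. By \eqref{straight} and Lemma~\ref{acl}, it is the maximum of $\td$ on $A$, and also the maximum of $|J|$.

\begin{defn}[$\VF$-categories]
In the coarse setting, $\VF[k,\cdot]$ consists of the definable sets of $\VF$-dimension at most $k$, with definable bijections as morphisms. Their union is $\VF_*[\cdot]$.

In the fine setting, an object of $\mu\VF[k]$ is a definable $A\subseteq\VF^k\times\RV^m$ with a definable $\omega:A\to\RV^\times$, where the fibers of $A$ over $\VF^k$ have $\RV$-dimension $0$. By Lemma~\ref{acl}, this means that $\xi\in\rv\gen a$ for all $(a,\xi)\in A$. A morphism is a definable bijection $F$ between complements of sets of $\VF$-dimension $<k$ such that $\omega=(\omega'\circ F)\cdot\rv\jcb F$. We put $\mu\VF[*]=\coprod_k\mu\VF[k]$.

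The \emph{lift} of an $\RV$-object is $\LL(U,f)=\{(x,u):\rv x=f(u)\}$, with the form $\omega(u)$ in the fine setting.
\end{defn}

Here $\jcb F$ is the determinant of the partial derivatives, taken with the $\RV$-coordinates fixed. Suppose $F(a,\xi)=(b,\xi')$ and $\td a=k$. By Corollary~\ref{balls}(1) and Remark~\ref{analytic}, $\jcb F$ exists at this point and equals the algebraic Jacobian determinant $\partial b/\partial a$ over $\gen\emptyset$. A definable condition that holds at all such points holds outside a set of $\VF$-dimension $<k$.

We now attach an $\RV$-object $[\pi]$ to a cell decomposition. In the coarse setting, its part of degree $d$ is the set $\{u:|J(u)|=d\}$ with the map $t_J$.

In the fine setting we need to allow graphs of morphisms. Call $A\subseteq\VF^n\times\RV^m$ \emph{$k$-measured} if the following conditions hold.
\begin{itemize}
\item Every $(a,\xi)\in A$ has $\td a\le k$ and $\xi\in\rv\gen a$.
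\item For each $J\subseteq\{1,\dots,n\}$ of size $k$, one of the $\RV$-coordinates is designated $\omega_J$. Whenever $\td a_J=\td a_{J'}=k$, we have $\omega_J\neq\infty$ and
\begin{equation}\label{forms}
\omega_J=\omega_{J'}\cdot\rv(\partial a_{J'}/\partial a_J).
\end{equation}
\end{itemize}
An object of $\mu\VF[k]$ becomes $k$-measured when $\omega$ is adjoined as a coordinate, and we always do this. For a $k$-measured set we put $[\pi]=(\{u:|J(u)|=k\},t_J,\omega_J)$.

\begin{lem}\label{point}
In the fine setting, every cell has a point $a$ with $\rv\gen{a_{<j}}\subseteq\cl(t_{<j})$ for all $j$ and $\rv\gen a\subseteq\cl(t)$. For a $k$-measured set, $[\pi]$ is an object of $\mu\RV[k]$.
\end{lem}

\begin{proof}
Choose the coordinates in order, starting from $\res\gen\emptyset=\kappa_0^{\alg}$. The center $c_j(u,a_{<j})$ lies in $\gen{a_{<j}}$. If $t_j\in\rv\gen{a_{<j}}$, choose $a_j$ in that field too. Otherwise, for any choice, $(a_j-c_j)/\sigma(t_j)$ has the transcendental residue $\bar t_j$. The residue field then grows only by $\bar t_j$ and algebraic elements. Finally, $u$ is definable from $(a,\xi)$, so Lemma~\ref{acl} gives $u\in\rv\gen a\subseteq\cl(t_J)$.
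\end{proof}

\begin{prop}[Step 1]\label{step1}
If $\pi$ is a cell decomposition of an object $A$ of $\VF[k,\cdot]$ or $\mu\VF[k]$, then $[\pi]$ lies in $\RV[\le k,\cdot]$ or $\mu\RV[k]$ respectively, and $A\cong\LL[\pi]$.
\end{prop}

\begin{proof}
Use \eqref{straight}. In the fine setting the cells with $|J|<k$ may be ignored, and on the others the map is triangular with Jacobian $1$.
\end{proof}

\begin{prop}[Step 2]\label{step2}
If $\bU\equiv\bV$, then $\LL\bU\cong\LL\bV$.
\end{prop}

\begin{proof}
It suffices to lift an isomorphism $F:u\mapsto u'$ and a blowup. In the coarse setting use, respectively, $x_i\mapsto x_i\sn(f'_i(u')/f_i(u))$ and $x_j\mapsto x_j-\sn f_j(u)$.

In the fine setting, by compactness, it suffices to give a $u$-definable lift over each point $u$. Put $\kappa=\kappa(u)$ and $d=\dim u$. In the coordinates $y_i=x_i/\sigma(f_i)$, the fiber of $\LL\bU$ over $u$ is $P=\{y\in\OO^k:\res y=\bar f\}$. Choose $I$ such that $\bar f_I$ is a transcendence basis of $\kappa/\kappa_0$. For $y\in P$, the field $\sn(\kappa_0)(y_I)^{\alg}$ lies in $\OO$ and maps isomorphically onto $\kappa$. Let $\iota_y$ be the inverse map. In this way the projection $P_I$ parametrizes the field sections $\kappa\to\OO$ of $\res$ that extend $\sn|_{\kappa_0}$.

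For $\lambda\in\kappa$, the element $\iota_y(\lambda)$ is the unique root with residue $\lambda$ of the lifted minimal polynomial of $\lambda$. So if $\lambda$ is $u$-definable, then $\iota_y(\lambda)$ is a $u$-definable function of $y_I$, with partial derivatives $\iota_y(\partial\lambda/\partial\bar f_i)$. The coordinates $y_I$ and $z_i=y_i-\iota_y(\bar f_i)$, $i\notin I$, identify $P$ with $P_I\times\MM^{k-d}$, with Jacobian $\pm1$.

Do the same at $u'$, where $\kappa(u')=\kappa$. The map $y_I\mapsto\iota_y(\bar f'_{I'})$ is a bijection $P_I\to P'_{I'}$, since both sets parametrize the same sections. Together with the identity on $\MM^{k-d}$, it gives a bijection $P\to P'$ whose Jacobian is a unit of constant residue $\delta=\pm\partial\bar f'_{I'}/\partial\bar f_I$. In the original coordinates the Jacobian has twistback $\delta$. Its value is $\vrv(\omega/\omega')$, because $F$ preserves $\vol$. If $d=k$, the sign is $+$, and $\delta=\bar\omega/\bar\omega'$ because $F$ preserves $\eta$. If $d<k$, correct the Jacobian by multiplying one $z_i$ by $\iota_y(\bar\omega/(\bar\omega'\delta))$.

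For a blowup at the index $j$, we can choose $I$ with $j\notin I$. Then $x_j\mapsto x_j-\sigma(f_j)\iota_y(\bar f_j)$ has Jacobian $1$. It identifies the fiber over $u$, minus a hypersurface, with the union of the fibers over the points $(u,s)$.
\end{proof}

\section{The kernel of $\LL$ and the integration isomorphisms}\label{s:ker}

\begin{defn}
Let $\pi$ be a cell decomposition of $A$.
\begin{enumerate}
\item Let $W\subseteq U$ be definable, with $t_j\ne\infty$ on $W$. Let $c(u,x_{<j})$ be a definable function with $\rv(c-c_j)=t_j$ throughout each cell indexed by $W$. Split each of these cells into the cells given by $\rv(x_j-c)=st_j$, for $s\in\RV^{>1}$. The result is a \emph{subdivision} of $\pi$.
\item A cell decomposition $\pi'$, possibly in another order, is a \emph{rereading} of $\pi$ if it has the same cells and, at every generic point $a$ of each cell,
\begin{equation}\label{reread}
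v(\partial a_{J'}/\partial a_J)=\sum_{j\in J'}\vrv t'_j-\sum_{j\in J}\vrv t_j.
\end{equation}
\end{enumerate}
We write $\pi\sim\pi'$ for the equivalence relation generated by these two moves.
\end{defn}

\begin{thm}\label{connect}
Any two cell decompositions of a definable set $A\subseteq\VF^n\times\RV^m$, in any orders, are equivalent.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ all cells are points and there is nothing to prove.

Let $\theta$ be a slicing in $y$. A subdivision or rereading of $\rho$ induces a move of the same kind on $\rho*\theta$, since the extra variable changes neither side of \eqref{reread}. By induction, all the decompositions $\rho*\theta$ therefore lie in one class, which we denote by $\{\theta\}$. Every cell decomposition $\pi$ lies in $\{\pi\}$. It remains to show that $\{\theta\}$ depends neither on the slicing nor on the variable.

\smallskip
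\emph{Independence of the slicing.} First suppose that $\theta$ and $\theta'$ have the same fibers over each $z$. Then $\theta'$ is a function on $A^\theta$. Choose a decomposition $\rho$ of $A^\theta$ through which it factors, and transport $\rho$ to a decomposition $\rho'$ of $A^{\theta'}$. Then $\rho*\theta$ and $\rho'*\theta'$ have the same cells and the same radii. So $\{\theta\}=\{\theta'\}$.

Next let $c$ be any definable function from $A^\theta$ to $\VF$. Let $W\subseteq A^\theta$ be the set of points over which the fiber is an open ball containing $c$. Choose $\rho$ such that $W$ is a union of cells, and subdivide $\rho*\theta$ over $W$ in the variable $y$ with center $c$. Outside $W$, the function $\rv(y-c)$ is already constant on fibers. So the result is a slicing of class $\{\theta\}$ whose fibers over each $z$ are those of $(\theta,\rv(y-c))$. Repeating this, for any chain $\chi$ with parameters $(z,\xi)$ we obtain a slicing of class $\{\theta\}$ with the fibers of $(\theta,\chi)$.

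Given slicings $\theta_1$ and $\theta_2$, Lemma~\ref{chain} provides a chain $\chi$ on whose fibers both are constant. Then $(\theta_1,\chi)$ and $(\theta_2,\chi)$ have the same fibers over each $z$. Hence $\{\theta_1\}=\{\theta_2\}$.

\smallskip
\emph{Independence of the variable.} Write the variables as $(z,x,y)$. Take a slicing $\theta$ in $y$, with center $g$. Slice $A^\theta$ in $x$, using a chain that also satisfies Proposition~\ref{jac} for $g$ as a function of $x$. Let $w$ be the resulting map on $A$. Each fiber of $(z,w)$ has the form
\[
Q=\{(x,y):x\in B,\ \rv(y-g(x))=t\},\qquad B=c+\rv^{-1}(s),
\]
and \eqref{lin} holds on $B$ for some $\lambda$. (Take $\lambda=\infty$ if $B$ is a point.) There are two cases.

If $\vrv t\le\vrv(\lambda s)$, then $B'=g(x)+\rv^{-1}(t)$ does not depend on $x\in B$, and $Q=B\times B'$.

If $\vrv t>\vrv(\lambda s)$, then $g$ maps $B$ bijectively onto an open ball $B'$ of radius $\vrv(\lambda s)$. By \eqref{lin},
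\[
Q=\{(x,y):y\in B',\ \rv(x-g^{-1}(y))=-t/\lambda\}.
\]

In both cases $B'$ is a point or an open ball, definable from $(z,w)$. By Corollary~\ref{balls}(3) and compactness, $B'=c'+\rv^{-1}(t')$ for definable functions $c'$, $t'$ of $(z,w)$. So $Q$ is also a cell in the order $(y,x)$.

The two descriptions of $Q$ satisfy \eqref{reread} over $\gen z$. In the first case the radii are unchanged. In the second case with $t\ne\infty$, their sum is unchanged. In the second case with $t=\infty$, the free variable $x$ is replaced by $y=g(x)$, and the radius changes by $\vrv\lambda=v(g'(x))$.

Finally, take any cell decomposition of the image of $A$ under $(z,w,\lambda,t')$, and compose it with the two descriptions of $Q$. We obtain decompositions of $A$ with last variables $y$ and $x$, one a rereading of the other.
\end{proof}

\begin{lem}\label{moves}
Let $\pi$, $\pi'$ be cell decompositions of $A$, where $A$ is $k$-measured in the fine setting. Then $[\pi]\equiv[\pi']$.
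\end{lem}

\begin{proof}
By Theorem~\ref{connect} and Lemma~\ref{CR}, we may assume that $\pi'$ arises from $\pi$ by one move.

A subdivision performs on $[\pi]$ one blowup for each value of $J$ on $W$. In the fine setting we must check the condition on the locus. At the point $a$ of Lemma~\ref{point}, both $c$ and $c_j$ lie in $\gen{a_{<j}}$. So $t_j=\rv(c-c_j)\in\cl(t_{<j})$, as required.

A rereading gives a definable bijection $u\mapsto u'$ of the index sets. It preserves $|J|$, which is the $\VF$-dimension of the cell. This finishes the coarse case. In the fine setting it preserves $\vol$, by \eqref{forms} and \eqref{reread}. Suppose that $\dim u=k$, and let $a$ be a generic point of the cell. Put $y_j=(a_j-c_j)/\sigma(t_j)$ for $j\in J$, and define $y'$ similarly. The residues $\bar t_j$ of the $y_j$ are algebraically independent over $\res\gen\emptyset$, and $\gen y=\gen a$. The passage from $a_J$ to $y$ is triangular, with diagonal entries of twistback $1$; so is the passage from $a_{J'}$ to $y'$. By Lemma~\ref{gauss},
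\[
\tbk\rv(\partial a_{J'}/\partial a_J)=\res(\partial y'/\partial y)=\partial\bar t'_{J'}/\partial\bar t_J.
\]
Together with \eqref{forms}, this says that $\eta$ is preserved.
\end{proof}

\begin{prop}[Step 3]\label{step3}
If $\LL\bU\cong\LL\bV$, then $\bU\equiv\bV$.
\end{prop}

\begin{proof}
By Lemma~\ref{moves}, each $\VF$-object $A$ determines a class $I(A)$ modulo $\equiv$, namely that of any $[\pi]$. The projection $\LL\bU\to U$ is a cell decomposition with centers $0$, so $I(\LL\bU)$ is the class of $\bU$. It remains to show that $I(A)=I(B)$ whenever there is an isomorphism $F:A\to B$.

In the fine setting, deleting a set of $\VF$-dimension $<k$ does not change $I$: choose $\pi$ such that this set is a union of cells. So in both settings we may assume that $F$ is a bijection. Let $G$ be its graph, with $\VF$-coordinates $(a,b)$. In the fine setting, adjoin to $G$ the coordinates
\[
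\omega_J=\omega/\rv\bigl(\partial(a,b)_J/\partial a\bigr),
\]
taking $\omega_J=\infty$ where this minor is zero or undefined. By the chain rule and Lemma~\ref{acl}, $G$ is $k$-measured. For the coordinates $a$, the form $\omega_J$ is that of $A$. For the coordinates $b$, it is that of $B$, because $F$ is a morphism.

Choose a cell decomposition $\pi$ of $A$ through which all $\RV$-coordinates of $G$ factor. It is also a cell decomposition of $G$ in the order $(a,b)$: for the variables $b$, take the components of $F$ as centers and $t=\infty$. The object $[\pi]$ is unchanged. In the same way, a suitable decomposition $\pi'$ of $B$ is a decomposition of $G$ in the order $(b,a)$. Lemma~\ref{moves}, applied to $G$, gives $[\pi]\equiv[\pi']$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.17]{Y13}}]\label{main}
The relations $\isp$ and $\mu\isp$ are congruences. For each $k\ge0$ there are canonical isomorphisms of semigroups, in $\CT$ and $\CTT$ respectively,
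\[
\int_+:\gsk\VF[k,\cdot]\longrightarrow\gsk\RV[\le k,\cdot]/\isp,\qquad\int_+:\gsk\mu\VF[k]\longrightarrow\gsk\mu\RV[k]/\mu\isp,
\]
such that $\int_+[A]$ is the class of $\bU$ if and only if $[A]=[\LL\bU]$. They assemble into isomorphisms of semirings
\[
\gsk\VF_*[\cdot]\longrightarrow\gsk\RV[*,\cdot]/\isp,\qquad\gsk\mu\VF[*]\longrightarrow\gsk\mu\RV[*]/\mu\isp.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{step2}, $\LL$ is defined on isomorphism classes. It visibly respects disjoint unions and products. It is surjective for each $k$ by Proposition~\ref{step1}. By Propositions~\ref{step2} and~\ref{step3} its kernel is $\equiv$, which is therefore a congruence. Blowups do not raise degrees, so for objects of $\RV[\le k,\cdot]$ the relation $\equiv$ is witnessed within $\RV[\le k,\cdot]$. Let $\int_+$ be the inverse of the induced isomorphism.
\end{proof}

\begin{rem}
Let $[1]_i$ be the class of a point in degree $i$, and let $H$ be the class of $\RV^{>1}\smallsetminus\{\infty\}$ in degree $1$. By Lemma~\ref{CR}, a blowup replaces a summand $C\cdot[1]_1$ by $C\cdot([1]_0+H)$ in the coarse setting, and by $C\cdot H$ in the fine one. So each kernel is generated, as a semiring congruence, by a single relation.
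\end{rem}

\begin{rem}
The same proof gives the variant with $\Gamma$-volume forms in $\CT$ that is mentioned in \cite{Y13}. One uses $k$-measured sets with $\Gamma$-valued $\omega_J$, and drops $\eta$ and all conditions on $\RV$-dimension. The coarse lifts in Proposition~\ref{step2} have Jacobians of the required value, and rereadings preserve $\vol$ by \eqref{reread}.
\end{rem}

\end{document}
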